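\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\re}{Re}

\title[Isospectral deformations for the Kohn Laplacian]{Isospectral deformations of strictly pseudoconvex domains with respect to the Kohn Laplacian}
\author{Claude}
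\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one cannot hear the shape of a strictly pseudoconvex domain. For the Kohn Laplacian of Fefferman's contact form, acting on forms of every degree, we construct non-biholomorphic isospectral domains with real-analytic boundary in $\C^n$ for all $n\geq2$, and continuous families of them for $n\geq7$. For suitable Hermitian metrics close to the Euclidean one and $n\geq 4$, we construct continuous isospectral families of convex domains close to the ball whose boundaries are not even locally CR equivalent. We also obtain non-trivial isospectral deformations of compact Sasakian manifolds and of projective K\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of spectral geometry, made famous by Kac \cite{Kac}, is to decide which features of a space can be recovered from the eigenvalues of an operator attached to it. Negative answers come from isospectral examples. Three kinds have shaped the Riemannian theory: Euclidean domains \cite{GWW}, continuous families \cite{GW}, and metrics on spheres with different local geometry \cite{Gordon,Schueth}. Each kind rules out a different uniqueness theorem.

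For CR manifolds and boundaries of complex domains, the operator to consider is the Kohn Laplacian. Fu \cite{Fu} related its spectrum to pseudoconvexity, and Fan, Kim, Plzak, Shors, Sottile and Zeytuncu \cite{Fan} studied the inverse problem on lens spaces. Gutierrez, Lauret and Rossetti \cite{GLR} then constructed non-equivalent CR isospectral quotients of the sphere. Their examples come in finite families and are all locally equivalent to the sphere. None of them is a hypersurface of $\C^n$, since their Stein fillings are singular. The closely related K\"ahler manifolds with isospectral canonical bundles of Gordon, Kirwin, Schueth and Webb \cite{GKSW1} also come in finite families. As far as we know, none of the three kinds of examples above had a counterpart in CR geometry.

The purpose of this article is to construct all three. In particular, the Kohn spectrum does not determine a strictly pseudoconvex domain in $\C^n$, not even up to countably many possibilities. All our examples are isospectral on $(0,q)$-forms for every $q$.

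Section~\ref{sec:prelim} fixes the notation and gives a criterion to distinguish our domains. Section~\ref{sec:transplant} contains the main tool, a transplantation theorem for the whole tangential Cauchy--Riemann complex (Theorem~\ref{thm:transplant}). It is a holomorphic version of the torus action method of Gordon \cite{Gordon} and Schueth \cite{Schueth}. That method is designed for functions. Here it applies in every degree because, on forms of a given weight, $\db$ depends on a single line bundle.

The boundary of a strictly pseudoconvex domain in $\C^n$ has a canonical contact form, due to Fefferman, and hence a canonical Kohn Laplacian. In Section~\ref{sec:family} we construct, for each $n\geq7$, a four-parameter family of such domains with real-analytic boundaries that are mutually isospectral for this operator and contain a continuum of biholomorphism classes (Theorem~\ref{thm:family}). In Section~\ref{sec:pairs} we obtain non-biholomorphic isospectral pairs in every dimension $n\geq2$ (Theorem~\ref{thm:pairs}) by Sunada's method \cite{Sunada}.

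Section~\ref{sec:convex} shows that, if general Hermitian metrics are allowed, the local CR geometry is inaudible. For $n\geq4$ we give curves of isospectral strongly convex domains, arbitrarily close to the Euclidean ball, whose boundaries are pairwise nowhere locally CR equivalent (Theorem~\ref{thm:convex}). The metrics in this section are not Levi metrics.

In Section~\ref{sec:sasaki} we construct non-trivial isospectral deformations of Sasakian manifolds in every odd dimension $\geq7$ (Theorem~\ref{thm:sasaki}). As a byproduct we get isospectral deformations of projective K\"ahler manifolds in every complex dimension $\geq4$ (Theorem~\ref{thm:kahler}). We are not aware of earlier non-trivial isospectral deformations of compact K\"ahler manifolds.

Sections~\ref{sec:family} and~\ref{sec:sasaki} use a known fact: a flat twist does not change the spectrum of a line bundle with constant non-degenerate curvature over a torus (see \cite{GGKW,GKSW2}). This is the phenomenon behind the almost inner automorphisms of Gordon and Wilson \cite{GW}. We apply it to all the monomials in two line bundles at once, which is possible because a certain binary quadratic form has no rational zero.

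\section{Preliminaries}\label{sec:prelim}

This section recalls the Kohn Laplacian, introduces the class of domains used in all the constructions, and describes the equivalences between them.

\subsection{The Kohn Laplacian}

Let $M$ be a compact CR manifold of dimension $2n-1$, with $n\geq2$. Its $(0,q)$-forms are the sections of $\Lambda^q(T^{0,1}M)^*$. If $M=\{\rho=0\}$ is a hypersurface of a complex manifold, the complex $\db_b$ is the quotient of the Dolbeault complex by the ideal generated by $\rho$ and $\db\rho$ (see \cite{ChenShaw}).

A Hermitian metric on $T^{0,1}M$ and a volume form determine $L^2$ inner products. Using the closure of $\db_b$, one defines the self-adjoint \emph{Kohn Laplacian}
\[
\square_b=\db_b\db_b^*+\db_b^*\db_b .
\]
We call two such manifolds \emph{CR isospectral} if their Kohn Laplacians on $(0,q)$-forms are unitarily equivalent for every $q$. The definition in \cite{GLR} only involves $q=0$.

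There are two usual choices of metric and volume. A hypersurface of a Hermitian manifold inherits both. If $M$ is strictly pseudoconvex and $\theta$ is a positive contact form, one takes the Levi metric of $\theta$ and the volume form $\theta\wedge(d\theta)^{n-1}$.

Let $\Omega=\{\rho<0\}\subset\C^n$ be a bounded strictly pseudoconvex domain with smooth boundary. \emph{Fefferman's contact form} is
\[
\theta_\Omega=J(\rho)^{-\frac1{n+1}}\,\mi\db\rho\big|_{\partial\Omega},
\qquad
J(\rho)=-\det\begin{pmatrix}\rho&\rho_{\bar b}\\ \rho_a&\rho_{a\bar b}\end{pmatrix}.
\]
On $\partial\Omega$ one has $J(u\rho)=u^{n+1}J(\rho)$, and $J(\rho\circ\Psi)=|\det\Psi'|^2J(\rho)\circ\Psi$ for holomorphic $\Psi$ (see \cite{Fefferman}). Hence $\theta_\Omega$ does not depend on $\rho$, and it is preserved by local biholomorphisms with $|\det\Psi'|=1$. For the unit ball it is the standard contact form of the sphere.

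\subsection{Ball bundles}

Let $B$ be a connected complex manifold of positive dimension. A \emph{line bundle} will be a holomorphic line bundle with a Hermitian metric, and $\cong$ will denote a holomorphic isometric isomorphism. In a holomorphic trivialization the squared norm is $e^{\phi(z)}|w|^2$. We call $\phi$ the \emph{potential} and $\Theta(L)=\mi\partial\db\phi$ the \emph{curvature}. For a real function $u$ on $B$, let $L[u]$ be the bundle $L$ with potential $\phi+u$.

Given line bundles $L_1,\dots,L_k$, we write $V=L_1\oplus\dots\oplus L_k$ and $L^\mu=L_1^{\mu_1}\otimes\dots\otimes L_k^{\mu_k}$ for $\mu\in\Z^k$. The torus $\T=\Ut(1)^k$ acts on the fibers of $V$. In local trivializations we set
\[
u_j=e^{\phi_j/2}w_j,\qquad s_j=|u_j|^2,\qquad
\sigma_j=e^{\phi_j/2}(dw_j+w_j\,\partial\phi_j).
\]
The functions $s_j$ are globally defined, and a direct computation gives
\begin{equation}\label{eq:s}
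\db s_j=u_j\bar\sigma_j,\qquad
\mi\partial\db s_j=\mi\sigma_j\wedge\bar\sigma_j+s_j\,\Theta(L_j).
\end{equation}
A Hermitian metric $g_B$ on $B$ induces the Hermitian metric $g_V=g_B+\sum_j|\sigma_j|^2$ on $V$.

Let $\psi$ be a smooth real function on $B$ such that $0$ is a regular value and $Z=\{\psi>0\}$ is non-empty, connected and relatively compact. The associated \emph{ball bundle} is
\[
\Omega=\{\rho<0\}\subset V,\qquad \rho=s_1+\dots+s_k-\psi .
\]
Its boundary $M$ is a compact smooth hypersurface. Note that $\Omega$ is the unit ball bundle of $E_1\oplus\dots\oplus E_k$, where $E_j=L_j|_Z[-\log\psi]$.

\subsection{Equivalences}

We use two classical facts about bounded strictly pseudoconvex domains with smooth boundary in $\C^n$, $n\geq2$. A CR equivalence between two boundaries extends to a biholomorphism of the domains, by the Hartogs--Bochner theorem. The automorphism group of such a domain is a compact Lie group unless the domain is biholomorphic to the ball \cite{Wong,Rosay}.

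Let $\Omega,\Omega'$ be ball bundles with the same number $k$ of summands. A \emph{matching} from $\Omega$ to $\Omega'$ is a biholomorphism $f:Z\to Z'$ together with a permutation $\kappa$ such that $f^*E'_{\kappa(j)}\cong E_j$ for all $j$.

\begin{lemma}\label{lem:matching}
Suppose that $\Omega$ is biholomorphic to a bounded strictly pseudoconvex domain with smooth boundary in $\C^n$, and that there are only finitely many matchings from $\Omega$ to itself. Then $\Omega$ is not biholomorphic to the ball. If $\Omega$ is biholomorphic to $\Omega'$, then there is a matching from $\Omega$ to $\Omega'$.
\end{lemma}

\begin{proof}
Consider first a biholomorphism $\Phi:\Omega\to\Omega'$ with $\Phi\T\Phi^{-1}=\T$. The fixed point sets of $\T$ are the zero sections, so $\Phi$ restricts to a biholomorphism $f:Z\to Z'$. The characters of $\T$ on the normal bundle of either zero section are the coordinates $\lambda_1,\dots,\lambda_k$. Hence conjugation by $\Phi$ permutes these coordinates.

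Expand $\Phi$ in powers of $w$ near the zero section. Its base component is $\T$-invariant, so it does not depend on $w$. For some permutation $\kappa$, its component $w'_{\kappa(j)}$ transforms by $\lambda_j$, so it has the form $\gamma_j(z)w_j$. By the identity theorem, $\Phi$ is the restriction of a holomorphic bundle isomorphism that covers $f$ and sends $E_j$ to $E'_{\kappa(j)}$. It maps unit balls onto unit balls, so $(f,\kappa)$ is a matching.

Apply this to the centralizer of $\T$ in $\Aut(\Omega)$. If $f$ is the identity, the $\gamma_j$ are holomorphic of modulus one, hence constant. Thus $\T$ has finite index in its centralizer, and it is a maximal compact torus of $\Aut(\Omega)$. A compact torus of automorphisms of the ball fixes a point, so it lies in a torus of dimension $n>k$. Therefore $\Omega$ is not the ball, and $\Aut(\Omega)$ is compact.

Now let $\Phi:\Omega\to\Omega'$ be any biholomorphism. The torus $\Phi^{-1}\T\Phi\subset\Aut(\Omega)$ has dimension $k$, so it is maximal and conjugate to $\T$. After composing $\Phi$ with an automorphism of $\Omega$, we are in the case already treated.
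\end{proof}

\section{A transplantation theorem}\label{sec:transplant}

In this section we compare two ball bundles $\Omega\subset V$ and $\Omega'\subset V'$ built from the same $B$ and $\psi$ and from line bundles $L_1,\dots,L_k$ and $L'_1,\dots,L'_k$.

A \emph{local lift} of an automorphism $F$ of $B$ is a holomorphic bundle isomorphism $V|_W\to V'|_{F(W)}$, for $W\subset B$ open and connected, that covers $F$ and maps each $L_j$ isometrically onto $L'_j$. Two local lifts over $W$ differ by an element of $\T$.

\begin{theorem}\label{thm:transplant}
Suppose that for every $\mu\in\Z^k$ there is an automorphism $F_\mu$ of $B$ such that
\[
\psi\circ F_\mu=\psi\qquad\text{and}\qquad F_\mu^*L'^{\mu}\cong L^\mu .
\]
\begin{enumerate}
\item[(a)] If every $F_\mu$ is an isometry of a Hermitian metric $g_B$, then $M$ and $M'$ are CR isospectral for the metrics induced by $g_V$ and $g_{V'}$. Moreover, the $\db$-Neumann Laplacians of $\Omega$ and $\Omega'$ on $(0,q)$-forms are unitarily equivalent for every $q$.
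\item[(b)] Suppose that $F_\mu^*\Theta(L'_j)=\Theta(L_j)$ for all $j$ and $\mu$, and that $M,M'$ are strictly pseudoconvex. Let $\theta,\theta'$ be $\T$-invariant positive contact forms such that $\Psi^*\theta'=\theta$ for every local lift $\Psi$ of every $F_\mu$. Then $(M,\theta)$ and $(M',\theta')$ are CR isospectral.
\end{enumerate}
\end{theorem}

\begin{proof}
A form $\alpha$ has \emph{weight} $\mu$ if $\lambda^*\alpha=\lambda^\mu\alpha$ for all $\lambda\in\T$. Forms of different weights are orthogonal, and $\db_b$ preserves weights. By Fej\'er's theorem, the finite sums of smooth forms of pure weight are a core for $\db_b$. The same holds for the maximal extension of $\db$ on $\Omega$, since forms smooth up to the boundary are dense in its graph norm \cite{ChenShaw}. It therefore suffices to construct, for each $\mu$, a bijection $U_\mu$ between the smooth forms of weight $\mu$ that commutes with the differentials and preserves $L^2$ norms.

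Fix $\mu$, write $F=F_\mu$, and fix an isomorphism $\iota:L^\mu\to F^*L'^\mu$. Trivialize the bundles over a small open set $W$ and over $F(W)$. Then $\iota$ is multiplication by a holomorphic function $\gamma$ with
\[
|\gamma|^2=e^{\mu\cdot(\phi-\phi'\circ F)} .
\]
Let $\Psi:V|_W\to V'|_{F(W)}$ be the diffeomorphism that covers $F$ and satisfies $u'_j\circ\Psi=u_j$. It need not be holomorphic. Define an isomorphism $\Psi^\sharp$ of the algebras of smooth $(0,*)$-forms by the following rules: it is $\Psi^*$ on functions, it is $F^*$ on forms coming from the base, and $\Psi^\sharp\bar\sigma'_j=\bar\sigma_j$. For a smooth form $\alpha$ of weight $\mu$ on $V'$, put
\[
U_\mu\alpha=\frac{\gamma}{|\gamma|}\,\Psi^\sharp\alpha .
\]
This is a smooth form of weight $\mu$ on $V|_W$.

We compute it on the dense open set where no $s_j$ vanishes. By \eqref{eq:s}, the invariant forms $d\bar z'_a$ and $\db s'_j$ are a frame there, and $\Psi^\sharp\db s'_j=\db s_j$. So we may write uniquely
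\[
\alpha=w'^\mu\sum_{I,J}h_{IJ}(z',s')\,d\bar z'^I\wedge(\db s')^J .
\]
Since $w'^\mu\circ\Psi=|\gamma|\,w^\mu$, we obtain
\begin{equation}\label{eq:U}
U_\mu\alpha=\gamma\,w^\mu\sum_{I,J}h_{IJ}(F(z),s)\,F^*(d\bar z'^I)\wedge(\db s)^J .
\end{equation}
Here $\gamma w^\mu$ is the pullback by $\iota$ of the fiber coordinate $w'^\mu$ of $L'^\mu$. Hence \eqref{eq:U} does not depend on the trivializations, and $U_\mu$ is globally defined. Its inverse is built in the same way from $F^{-1}$ and $\iota^{-1}$.

The functions $w'^\mu$ and $\gamma w^\mu$ are holomorphic, and on both bundles
\[
\db\big(h(z,s)\big)=\db_zh+\sum_j\frac{\partial h}{\partial s_j}\,\db s_j .
\]
Thus \eqref{eq:U} gives $\db U_\mu=U_\mu\db$ on the dense set, and so everywhere. Since $\Psi^\sharp\rho'=\rho$ and $\Psi^\sharp\db\rho'=\db\rho$, the map $U_\mu$ induces isomorphisms between the weight $\mu$ parts of the $\db$-complexes of $\overline{\Omega'}$ and $\overline\Omega$, and of the $\db_b$-complexes of $M'$ and $M$. It remains to compare the norms, which can be done locally over $B$.

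(a) The map $\Psi^\sharp$ sends orthonormal coframes to orthonormal coframes, so it preserves pointwise norms. Modulo forms from the base we have $\sigma_j=du_j$. Hence the volume of $g_V$ is the product of the volume of $g_B$ and the Lebesgue measure in $u$, and $\Psi$ preserves it. This settles the statement on $\Omega$. On $M$, the norm is the quotient norm modulo $\db\rho$, and the surface measure is $|d\rho|\,\delta(\rho)\,d\mathrm{vol}$. Both are preserved, because $\rho'\circ\Psi=\rho$ and $\Psi^\sharp\db\rho'=\db\rho$.

(b) The functions $\phi_j-\phi'_j\circ F$ are pluriharmonic, so we may choose trivializations in which they vanish. Then $\Psi$ is a local lift, $\Psi^\sharp=\Psi^*$, and $\gamma$ is a constant of modulus one. Since $\Psi$ preserves the CR structure and the contact form, $U_\mu$ preserves norms.
\end{proof}

\begin{remark}\label{rem:natural}
In case (b) we have locally $U_\mu=\gamma\Psi^*$. Replacing $\Psi$ by $\Psi\circ\lambda$ replaces $\gamma$ by $\gamma\lambda^{-\mu}$, so this formula defines $U_\mu$ on tensor fields of weight $\mu$ of any type. Consequently, $\bigoplus_\mu U_\mu$ intertwines every differential operator that is natural for the pseudohermitian structure. Examples are the sub-Laplacian and the Hodge Laplacians of the Webster metric.
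\end{remark}

\section{A continuous family of isospectral domains in \texorpdfstring{$\C^n$}{Cn}}\label{sec:family}

This section is devoted to the following result.

\begin{theorem}\label{thm:family}
For each $n\geq7$ there is a real-analytic family $\{\Omega_t\}_{t\in\R^4}$ of bounded strictly pseudoconvex domains in $\C^n$ with real-analytic boundary such that:
\begin{enumerate}
\item the boundaries $\partial\Omega_t$, with Fefferman's contact forms, are mutually CR isospectral;
\item for each $t$, there are only finitely many $t'$ modulo $\Z^4$ such that $\Omega_{t'}$ is biholomorphic to $\Omega_t$.
\end{enumerate}
In particular, the family contains a continuum of pairwise non-equivalent CR isospectral hypersurfaces of $\C^n$.
\end{theorem}

Let $B=\C^4/\Z^4\simeq(\C^*)^4$, with coordinate $z=x+\mi y$. For $\xi\in\R^4$, let $\tau_\xi$ be the translation by $\xi$. We take $\psi=\delta-|y|^2$, with $\delta>0$ to be chosen.

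For an integer $4\times4$ matrix $C$, let $N_C$ be the quotient of $\C^4\times\C$ by the action
\[
m\cdot(z,w)=(z+m,\;e^{2\pi\mi\,m^\top Cz}w),\qquad m\in\Z^4 .
\]
The potential $\phi=4\pi\,x^\top Cy$ defines a metric on $N_C$, and $N_C\otimes N_{C'}\cong N_{C+C'}$.

\begin{lemma}\label{lem:N}
Write $S=C-C^\top$.
\begin{enumerate}
\item The form $\Theta(N_C)$ has constant coefficients, and it is non-degenerate if and only if $\Pf(S)\neq0$. Moreover, $c_1(N_C)^2=2\Pf(S)$ in $H^4(B,\Z)=\Z$.
\item $\tau_\xi^*N_C\cong N_C[4\pi\,\xi^\top Sy]$ for all $\xi\in\R^4$.
\item For $t\in\R^4$, one has $N_C[4\pi\,t\cdot y]\cong N_C$ over $Z$ if and only if $t\in\Z^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a pluriharmonic function, $\phi=-\pi\mi\,\bar z^\top Sz$. The Chern form $-\Theta/2\pi$ restricts on the torus $y=0$ to $\sum_{a<b}S_{ab}\,dx_a\wedge dx_b$.

(2) The map $(z,w)\mapsto(z+\xi,\,e^{2\pi\mi\,\xi^\top C^\top z}w)$ commutes with the action of $\Z^4$. It multiplies squared norms by $e^{4\pi\xi^\top Cy-4\pi\xi^\top C^\top y}$.

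(3) An isomorphism is a holomorphic function on $Z$ of modulus $e^{-2\pi t\cdot y}$, or the reciprocal of one. On the universal cover, such a function is a constant multiple of $e^{2\pi\mi\,t\cdot z}$.
\end{proof}

For $a,b\in\Z$, let $N_{a,b}$ and $S_{a,b}$ be the line bundle and the skew-symmetric matrix associated with
\[
C=\begin{pmatrix}0&K\\0&0\end{pmatrix},\qquad
K=\begin{pmatrix}a+b&3b\\ b&a+b\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:Pf}
\Pf(S_{a,b})=3b^2-(a+b)^2\neq0\qquad\text{for all }(a,b)\in\Z^2\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $k=n-4\geq3$. For $t\in\R^4$ we set
\[
L^t_1=N_{1,0},\qquad L^t_2=N_{0,1}[4\pi\,t\cdot y],\qquad L^t_3=N_{-1,-1}[-4\pi\,t\cdot y],
\]
and we let $L^t_j$ be trivial for $3<j\leq k$. Neither the holomorphic bundle $V$ nor the curvatures depend on $t$. Let $\Omega_t=\{\rho_t<0\}\subset V$ be the associated ball bundle. By \eqref{eq:s},
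\[
\mi\partial\db\rho_t=\frac{\mi}{2}\sum_a dz_a\wedge d\bar z_a+\sum_j\mi\sigma_j\wedge\bar\sigma_j+\sum_js_j\,\Theta(L^t_j).
\]
Since $\sum_js_j\leq\delta$ on $\overline{\Omega_t}$, we can fix $\delta$ so that this form is positive on $\overline{\Omega_t}$ for all $t$.

\emph{The embedding.} The Pfaffians of $S_{1,0}$, $S_{0,1}$ and $S_{-1,-1}$ are $-1$, $2$ and $-1$. Hence $c_1(V)=0$ and
\[
c_2(V)=-\tfrac12\sum_jc_1(L_j^t)^2=0 .
\]
The base is homotopy equivalent to a real $4$-torus, and over a $4$-dimensional complex the only obstruction to trivializing an $\SU(k)$-bundle is $c_2$. So $V$ is topologically trivial. Since $B$ is Stein, $V$ is holomorphically trivial by Grauert's Oka principle \cite{Grauert}.

Write a trivialization as $w\mapsto G(z)w$. The product of the automorphy factors of the $L_j^t$ is $1$, so $\det G$ is a nowhere vanishing holomorphic function on $B$. Dividing one row of $G$ by it, we may assume that $\det G=1$. We identify $V$ with an open subset of $\C^n$ by
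\[
(z,w)\longmapsto\big(e^{2\pi\mi z_1},\dots,e^{2\pi\mi z_4},\,G(z)w\big).
\]
The $\Omega_t$ become bounded strictly pseudoconvex domains, and $\rho_t$ is real-analytic jointly in $t$ and the point. The standard holomorphic volume form of $\C^n$ becomes
\begin{equation}\label{eq:vol}
(2\pi\mi)^4\,e^{2\pi\mi(z_1+\dots+z_4)}\,dz_1\wedge\dots\wedge dz_4\wedge dw_1\wedge\dots\wedge dw_k .
\end{equation}

\emph{Isospectrality.} We compare $\Omega_0$ with $\Omega_t$. Given $\mu\in\Z^k$, put $a=\mu_1-\mu_3$ and $b=\mu_2-\mu_3$. Then
\[
(L^t)^\mu=N_{a,b}[4\pi b\,t\cdot y].
\]
If $a=b=0$, take $\xi=0$. Otherwise, \eqref{eq:Pf} allows us to solve $S_{a,b}^\top\,\xi=-bt$. In both cases Lemma~\ref{lem:N}(2) gives $\tau_\xi^*(L^t)^\mu\cong(L^0)^\mu$. We take $F_\mu=\tau_\xi$, which preserves $\psi$ and all the curvatures.

A local lift of a translation has the form $(z,w)\mapsto(z+\xi,\gamma_1w_1,\dots,\gamma_kw_k)$. The potentials of $L^t_1,\dots,L^t_k$ add up to zero for every $t$, so $|\gamma_1\cdots\gamma_k|=1$. Since $\xi$ is real, \eqref{eq:vol} shows that the lift has Jacobian of modulus one in the coordinates of $\C^n$. Therefore it preserves Fefferman's contact form. The same argument shows that this form is $\T$-invariant, and (1) follows from Theorem~\ref{thm:transplant}(b).

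\emph{Non-equivalence.} Fix $t$, and let $(f,\kappa)$ be a matching from $\Omega_t$ to some $\Omega_{t'}$. The factor $\psi$ cancels in the quotient of two summands. Hence $f$ pulls back a constant form to $\Theta(L_1^t)-\Theta(L_2^t)=\Theta(N_{1,-1})$, which is non-degenerate. Thus a lift $\tilde f$ of $f$ to the tube $\{|y|^2<\delta\}\subset\C^4$ satisfies
\[
H(\partial_b\tilde f,\partial_c\tilde f)=\text{constant}
\]
for all $b,c$ and some non-degenerate Hermitian form $H$. Applying $\partial_a$ gives $\partial_a\partial_b\tilde f=0$, so $\tilde f(z)=Az+\xi$.

This map normalizes the deck group, so $A\in\GL_4(\Z)$. It preserves the tube, so $\xi$ is real and $A$ is orthogonal. Hence there are finitely many possibilities for $A$, and $\psi\circ f=\psi$. Over $Z$ we get
\begin{equation}\label{eq:match}
f^*N_{1,0}\cong L^t_{\kappa^{-1}(1)},\qquad f^*L_2^{t'}\cong L^t_{\kappa^{-1}(2)} .
\end{equation}

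Suppose that $f_1$ and $f_2$ satisfy the first relation with the same $A$ and $\kappa$. Then $f_1\circ f_2^{-1}$ is a translation $\tau_\xi$ with $\tau_\xi^*N_{1,0}\cong N_{1,0}$. Lemma~\ref{lem:N} gives $S_{1,0}^\top\xi\in\Z^4$, and so $\xi\in\Z^4$ because $S_{1,0}$ is unimodular. Thus $f_1=f_2$, and $(f,\kappa)$ belongs to a finite set that depends only on $t$. By Lemma~\ref{lem:N}(3), the second relation in \eqref{eq:match} then determines $t'$ modulo $\Z^4$.

The case $t'=t$ shows that Lemma~\ref{lem:matching} applies to $\Omega_t$, and (2) follows.
\end{proof}

\section{Isospectral pairs of domains in every dimension}\label{sec:pairs}

We now remove the restriction on $n$, at the cost of obtaining only pairs. Complex conjugate domains are trivially isospectral, so we also have to exclude that possibility.

\begin{theorem}\label{thm:pairs}
For each $n\geq2$ there are bounded strictly pseudoconvex domains $\Omega_1,\Omega_2\subset\C^n$ with real-analytic boundary that are neither biholomorphic nor anti-biholomorphic, and whose boundaries are CR isospectral with respect to Fefferman's contact forms.
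\end{theorem}

We use a classical pair of polynomials of degree $7$ (cf.\ \cite{Fried}). The underlying group is that of the drums in \cite{GWW}. Sunada coverings between plane domains were recently applied to the Steklov problem in \cite{HST}.

The group $\Gamma=\GL_3(\mathbb F_2)$ acts on the set $X_1$ of the seven points and on the set $X_2$ of the seven lines of the Fano plane. The representations $\C[X_1]$ and $\C[X_2]$ are equivalent, but the $\Gamma$-sets are not isomorphic. It is well known that $\Gamma$ is generated by two elements of orders $2$ and $3$ whose product has order $7$. On both sets, these three elements have cycle types $2^21^3$, $3^21$ and $7$.

The generators define a surjection $\pi_1(\C\setminus\{0,1\})\to\Gamma$, and hence two non-isomorphic coverings of degree $7$. By the Riemann--Hurwitz formula, their compactifications satisfy $2g-2=-14+2+4+6$. So they have genus zero, and each has a single point over $\infty$. They are therefore given by polynomials $p_1,p_2$ with critical values $0$ and $1$.

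\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For $c>0$ and $\beta\in\C$, put
\[
\psi_0(\zeta)=(9-|\zeta|^2)\big(|\zeta|^2-\tfrac1{16}\big)\big(|\zeta-1|^2-\tfrac1{16}\big),
\qquad
\psi=\psi_0\,e^{-c|\zeta-\beta|^4}.
\]
The set $Z=\{\psi>0\}$ is a disc with two holes, and its inclusion in $\C\setminus\{0,1\}$ is a homotopy equivalence. Minus the logarithm of each factor of $\psi_0$ is strictly subharmonic on $Z$, so $-\log\psi$ is too. It follows that
\[
\Omega_0=\{(\zeta,w)\in\C\times\C^{n-1}:|w|^2<\psi(\zeta)\}
\]
is strictly pseudoconvex. Indeed, where $w\neq0$ one uses the defining function $\log|w|^2-\log\psi$. At a boundary point with $w=0$, the complex tangent space is $\{d\zeta=0\}$ and the Levi form is $|dw|^2$.

For $i=1,2$, let $Z_i=p_i^{-1}(Z)$, and let $\Omega_i$ be the preimage of $\Omega_0$ under
\[
(z,w)\longmapsto\Big(p_i(z),\,\frac{w_1}{p_i'(z)},\,w_2,\dots,w_{n-1}\Big).
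\]
Near $\overline{\Omega_i}$ this map is an unbranched covering with Jacobian equal to $1$. Hence $\Omega_i$ is a bounded strictly pseudoconvex domain with real-analytic boundary, and $\partial\Omega_i\to\partial\Omega_0$ is a covering that preserves Fefferman's contact form. Forms on $\partial\Omega_i$ are thus forms on $\partial\Omega_0$ with coefficients in the flat unitary bundle associated with $\C[X_i]$. The two flat bundles are unitarily isomorphic, so the boundaries are CR isospectral. This is Sunada's argument \cite{Sunada}.

It remains to choose $c$ and $\beta$. Each $Z_i$ is a plane domain with $5+3+1$ boundary circles, so its automorphism group is finite. Consequently, the set $\mathcal F$ of conformal or anti-conformal maps from $Z_1$ onto $Z_2$ is finite. It does not depend on $c$ or $\beta$.

The domain $\Omega_i$ is a ball bundle over $Z_i$ in which every $E_j$ has curvature $-\mi\partial\db\log(\psi\circ p_i)$. Suppose that $\Omega_1$ is biholomorphic to $\Omega_2$ or to its complex conjugate. By Lemma~\ref{lem:matching}, there is $f\in\mathcal F$ such that $h=p_2\circ f$ satisfies $\Delta\log(\psi\circ h)=\Delta\log(\psi\circ p_1)$. This reads
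\begin{equation}\label{eq:c}
\Delta\log\frac{\psi_0\circ h}{\psi_0\circ p_1}=16\,c\,R_f,
\qquad
R_f(z,\beta)=|h-\beta|^2|h'|^2-|p_1-\beta|^2|p_1'|^2,
\end{equation}
where $|h'|$ denotes the conformal factor of $h$.

If $R_f$ vanished identically in $(z,\beta)$, the coefficients of $|\beta|^2$ and $\bar\beta$ would give $h=p_1$. Then $f$ would be an isomorphism of coverings, which does not exist. Since $R_f$ is a polynomial in $\beta,\bar\beta$, we can fix $\beta$ such that $R_f(\cdot,\beta)\not\equiv0$ for every $f\in\mathcal F$. For each $f$, equation \eqref{eq:c} then holds for at most one value of $c$. Any other $c>0$ works.
\end{proof}

\begin{question}
Are there non-trivial isospectral deformations of strictly pseudoconvex domains in $\C^2$ with respect to Fefferman's contact form?
\end{question}

\section{Isospectral convex domains close to the ball}\label{sec:convex}

The isospectral boundaries found so far are locally equivalent to each other and are not simply connected. In this section we remove both features by using Theorem~\ref{thm:transplant}(a).

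Let $n\geq4$, $k=n-2$ and $\varepsilon>0$. For $t\in[0,\frac\pi2)$ and $z\in\C^2$ we set
\[
v_1=(1,0),\qquad v_2=(\mi\sin t,\cos t),\qquad
\phi^t_j(z)=\varepsilon|z|^2\re\inner{z}{v_j}\quad(j=1,2),
\]
and $\phi_j^t=0$ for $j\geq3$. We define
\begin{align*}
\Omega_t&=\Big\{(z,w)\in\C^2\times\C^k:\ |z|^2+\sum_je^{\phi^t_j(z)}|w_j|^2<1\Big\},\\
g_t&=|dz|^2+\sum_je^{\phi^t_j}\,\big|dw_j+w_j\,\partial\phi^t_j\big|^2 .
\end{align*}
As $\varepsilon\to0$, the defining function tends to $|z|^2+|w|^2-1$ and $g_t$ tends to the Euclidean metric. The convergence is in $C^\infty$ on compact sets and is uniform in $t$. We fix $\varepsilon$ so small that every $\Omega_t$ is strongly convex. In particular, $\partial\Omega_t$ is diffeomorphic to $S^{2n-1}$.

\begin{theorem}\label{thm:convex}
With respect to the metrics $g_t$, the boundaries $\partial\Omega_t$ are mutually CR isospectral, and the $\db$-Neumann Laplacians of the $\Omega_t$ on $(0,q)$-forms are unitarily equivalent for every $q$. If $t\neq t'$, then no non-empty open subset of $\partial\Omega_t$ is CR equivalent to an open subset of $\partial\Omega_{t'}$.
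\end{theorem}

\begin{proof}
The domain $\Omega_t$ is the ball bundle with $B=\C^2$, $\psi=1-|z|^2$ and potentials $\phi_j^t$, and $g_t$ is the corresponding metric $g_V$. We have
\[
\mu\cdot\phi^t=\varepsilon|z|^2\re\inner{z}{\mu_1v_1+\mu_2v_2},
\qquad
|\mu_1v_1+\mu_2v_2|^2=\mu_1^2+\mu_2^2 .
\]
This length does not depend on $t$. So there is $F_\mu\in\Ut(2)$ with $(\mu\cdot\phi^t)\circ F_\mu=\mu\cdot\phi^0$, and Theorem~\ref{thm:transplant}(a) gives the first assertion.

Let $(f,\kappa)$ be a matching from $\Omega_t$ to $\Omega_{t'}$. As an automorphism of the unit ball of $\C^2$, the map $f$ preserves $\partial\db\log\psi$. Hence
\[
f^*\partial\db\phi^{t'}_{\kappa(j)}=\partial\db\phi^t_j\qquad\text{for all }j,
\]
and $\kappa$ preserves $\{1,2\}$. For $j=1,2$, the complex Hessian of $\phi^t_j$ at $z$ is the Hermitian form
\[
\xi\longmapsto\varepsilon\Big(|\xi|^2\re\inner{z}{v_j}+\re\big(\inner{z}{\xi}\inner{\xi}{v_j}\big)\Big),
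\]
whose trace is $3\varepsilon\re\inner{z}{v_j}$. If this form vanishes, then so does its trace, and therefore $\re(\inner{z}{\xi}\inner{\xi}{v_j})=0$ for all $\xi$. This forces $z\in\C v_j$. Since $v_1,v_2$ is a basis of $\C^2$, the two Hessians vanish together only at the origin.

It follows that $f(0)=0$, so $f$ is unitary. Comparing traces gives $fv_j=v'_{\kappa(j)}$ for $j=1,2$. Thus $\kappa$ determines $f$, and
\[
\sin t=|\inner{v_1}{v_2}|=|\inner{v'_1}{v'_2}|=\sin t' .
\]
By Lemma~\ref{lem:matching}, the domains $\Omega_t$ are pairwise non-biholomorphic, and none is biholomorphic to the ball.

To pass to local equivalences we use two theorems on connected real-analytic strictly pseudoconvex hypersurfaces $M,M'\subset\C^n$. First, a smooth local CR equivalence between them extends to a germ of a biholomorphism \cite{Lewy,Pinchuk1}. Second, suppose that $M'$ is the unit sphere, or that $M'$ is compact and nowhere locally equivalent to the sphere. Then such a germ continues along every path in $M$ as a locally biholomorphic map sending $M$ into $M'$ \cite{Pinchuk1,Pinchuk2}.

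If $M$ and $M'$ are also compact and simply connected, the continuation is a covering map, and hence a global CR equivalence. Taking $M'=S^{2n-1}$ shows that no $\partial\Omega_t$ is anywhere locally equivalent to the sphere. Taking $M'=\partial\Omega_{t'}$ then gives the last assertion.
\end{proof}

By \eqref{eq:s}, the Levi form involves each curvature $\Theta(L_j)$ separately, and the maps $F_\mu$ above do not match these. So the proof does not apply to Levi metrics, and we leave the following question open.

\begin{question}
Are there non-biholomorphic strongly convex domains whose boundaries are CR isospectral with respect to Fefferman's contact form, or with respect to the Euclidean metric?
\end{question}

\section{Isospectral deformations of Sasakian and K\"ahler manifolds}\label{sec:sasaki}

In this last section we repeat the construction of Section~\ref{sec:family} over a compact base. We refer to \cite{BL} for the facts on abelian varieties that we use.

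Let $B=\C^2/\Z[\mi]^2$, and consider the positive definite matrices
\[
H_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
H_2=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
By the Appell--Humbert theorem, there are line bundles $N_1,N_2$, dual to ample ones, with $\Theta(N_j)=\pi\mi\sum_{a,b}(H_j)_{ab}\,dz_a\wedge d\bar z_b$. We note that
\begin{equation}\label{eq:det}
\det(aH_1+bH_2)=a^2+3ab+b^2\neq0\qquad\text{for all }(a,b)\in\Z^2\setminus\{0\}.
\end{equation}

Fix $k\geq2$. For $P\in\Pic^0(B)$, endowed with a flat metric, let $V_P$ be the sum of
\[
L_1=N_1,\qquad L_2=N_2\otimes P,\qquad L_3=\dots=L_k=N_1^2 .
\]
We take $\psi=1$, so that $M_P$ is the unit sphere bundle of $V_P$. It has dimension $2k+3$. By \eqref{eq:s}, $\rho$ is plurisubharmonic, and strictly so off the zero section. The Reeb field of $\theta_P=\mi\db\rho|_{M_P}$ generates the multiplication by unit scalars, which preserves the CR structure. Thus $(M_P,\theta_P)$ is Sasakian.

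\begin{lemma}\label{lem:finite}
Fix $P$. There are only finitely many $P'$ such that $f^*V_{P'}$ and $V_P\otimes N$ are holomorphically isomorphic for some automorphism $f$ of the variety $B$ and some line bundle $N$. Here $N$ is required to be trivial if $k=2$.
\end{lemma}

\begin{proof}
We ignore the metrics. By the Krull--Schmidt theorem \cite{Atiyah}, the line summands of the two bundles agree up to order. If $k=2$, then $f^*N_1$ and $f^*(N_2\otimes P')$ are among the $L_j$. If $k\geq3$, then $f^*N_1=f^*(L'_3\otimes L_1'^{-1})$ and $f^*(N_2\otimes P'\otimes N_1^{-1})$ are among the $L_i\otimes L_j^{-1}$.

Since $N_1^{-1}$ is ample, only finitely many automorphisms of $B$ fix the class of $N_1$. In both cases there are therefore finitely many possibilities for $f$, and then for $P'$.
\end{proof}

\begin{theorem}\label{thm:sasaki}
The Sasakian manifolds $(M_P,\theta_P)$, for $P\in\Pic^0(B)$, are mutually CR isospectral. Each of them is CR equivalent to only finitely many of the others. Consequently, non-trivial CR isospectral deformations of compact Sasakian manifolds exist in every odd dimension $\geq7$.
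\end{theorem}

\begin{proof}
We compare $M_P$ with the member given by the trivial bundle. For $\mu\in\Z^k$ we have $L^\mu=N\otimes P^b$, where
\[
N=N_1^a\otimes N_2^b,\qquad a=\mu_1+2(\mu_3+\dots+\mu_k),\qquad b=\mu_2 .
\]
If $a=b=0$, let $F_\mu$ be the identity. Otherwise $N$ is non-degenerate by \eqref{eq:det}, so the homomorphism
\[
B\to\Pic^0(B),\qquad \xi\mapsto\tau_\xi^*N\otimes N^{-1},
\]
is onto. Hence there is a translation $F_\mu$ such that $F_\mu^*(N\otimes P^b)$ is holomorphically isomorphic to $N$. The two bundles have the same curvature and $B$ is compact, so a constant multiple of the isomorphism is isometric. Translations preserve the curvatures, and their local lifts preserve $\rho$. Thus Theorem~\ref{thm:transplant}(b) applies.

Now let $\Phi:M_P\to M_{P'}$ be a CR equivalence. The universal cover of $V_P$ is $\C^2\times\C^k$. Since $k\geq2$, the preimage of $M_P$ in it is simply connected, so $\Phi$ lifts to a CR map from this hypersurface to $\C^{2+k}$. By Lewy's extension theorem, the lift extends holomorphically to the pseudoconvex side. By Hartogs' theorem in the variable $w$, it extends to the whole preimage of the ball bundle $\Omega_P$. The extension is equivariant by uniqueness, so it defines a holomorphic map $\Omega_P\to V_{P'}$.

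This map takes values in $\Omega_{P'}$, by the maximum principle for $\rho'\circ\Phi$. The same argument applies to $\Phi^{-1}$, so $\Phi$ extends to a biholomorphism $\Omega_P\to\Omega_{P'}$. The function $\rho'$ is constant on the compact complex surface $\Phi(B)$, and it is strictly plurisubharmonic off the zero section. Hence $\Phi(B)$ is the zero section. The derivative of $\Phi$ identifies the normal bundles $V_P$ and $f^*V_{P'}$, where $f=\Phi|_B$. Lemma~\ref{lem:finite} concludes the proof.
\end{proof}

The quotient of $M_P$ by the Reeb flow is the projective manifold $X_P$ of lines in $V_P$. It has complex dimension $k+1$ and carries the K\"ahler form $\mi\partial\db\log(s_1+\dots+s_k)$.

\begin{theorem}\label{thm:kahler}
Let $k\geq3$. The K\"ahler manifolds $X_P$ are mutually isospectral for the Hodge Laplacian on $(p,q)$-forms, for all $p$ and $q$. Each of them is biholomorphic, or isometric as a Riemannian manifold, to only finitely many of the others.
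\end{theorem}

\begin{proof}
The torus $\T$ acts on $X_P$ by holomorphic isometries. The local lifts of the translations $F_\mu$ induce local holomorphic isometries. As in Remark~\ref{rem:natural}, the formula $U_\mu=\gamma\Psi^*$ defines unitary maps between the $(p,q)$-forms of weight $\mu$, and these intertwine the Laplacians.

Holomorphic maps from a projective space to $B$ are constant. So a biholomorphism $X_P\to X_{P'}$ is an isomorphism of projective bundles over an automorphism $f$ of $B$. It yields a holomorphic isomorphism between $f^*V_{P'}$ and $V_P\otimes N$ for some line bundle $N$, and Lemma~\ref{lem:finite} applies.

Finally, let $\Phi:X_P\to X_{P'}$ be an isometry. The harmonic $1$-forms on either manifold are the pullbacks of the constant forms on $B$, and their $L^2$ inner product does not depend on $P$. Thus $\Phi^*$ acts on them as one of the finitely many isometries of the lattice $H^1(B,\Z)$.

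The common kernel of these forms is the vertical bundle, so $\Phi$ maps fibers to fibers. The fibers carry the Fubini--Study metric. Hence $\Phi$ is holomorphic on all of them or anti-holomorphic on all of them. This sign and the lattice isometry determine the pullback of the complex structure of $X_{P'}$, on the vertical and on the horizontal bundle respectively. So the manifolds $X_{P'}$ isometric to $X_P$ fall into finitely many biholomorphism classes, and each class is finite by the previous paragraph.
\end{proof}

\begin{question}
Are there non-trivial CR isospectral deformations of compact Sasakian manifolds in dimension $3$ or $5$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F.~Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France \textbf{84} (1956), 307--317.

\bibitem{BL} C.~Birkenhake, H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

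\bibitem{ChenShaw} S.-C.~Chen, M.-C.~Shaw, \emph{Partial differential equations in several complex variables}, AMS/IP, 2001.

\bibitem{Fan} C.~Fan, E.~Kim, Z.~Plzak, I.~Shors, S.~Sottile, Y.~E.~Zeytuncu, \emph{Spectral analysis of the Kohn Laplacian on lens spaces}, arXiv:2206.14250.

\bibitem{Fefferman} C.~Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. \textbf{103} (1976), 395--416.

\bibitem{Fried} M.~Fried, \emph{The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. \textbf{17} (1973), 128--146.

\bibitem{Fu} S.~Fu, \emph{Hearing pseudoconvexity with the Kohn Laplacian}, Math. Ann. \textbf{331} (2005), 475--485.

\bibitem{Gordon} C.~S.~Gordon, \emph{Isospectral deformations of metrics on spheres}, Invent. Math. \textbf{145} (2001), 317--331.

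\bibitem{GGKW} C.~S.~Gordon, P.~Guerini, T.~Kappeler, D.~L.~Webb, \emph{Inverse spectral results on even dimensional tori}, Ann. Inst. Fourier \textbf{58} (2008), 2445--2501.

\bibitem{GKSW1} C.~Gordon, W.~Kirwin, D.~Schueth, D.~Webb, \emph{Quantum equivalent magnetic fields that are not classically equivalent}, Ann. Inst. Fourier \textbf{60} (2010), 2403--2419.

\bibitem{GKSW2} C.~Gordon, W.~Kirwin, D.~Schueth, D.~Webb, \emph{Classical equivalence and quantum equivalence of magnetic fields on flat tori}, arXiv:1108.5113.

\bibitem{GWW} C.~Gordon, D.~Webb, S.~Wolpert, \emph{Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math. \textbf{110} (1992), 1--22.

\bibitem{GW} C.~S.~Gordon, E.~N.~Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. \textbf{19} (1984), 241--256.

\bibitem{Grauert} H.~Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.

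\bibitem{GLR} G.~Gutierrez, E.~A.~Lauret, J.~P.~Rossetti, \emph{Isospectral CR manifolds with respect to the Kohn Laplacian}, arXiv:2312.15214.

\bibitem{HST} T.~Hu, J.~Shi, Q.~Tang, \emph{Strictly convex Steklov-isospectral plane domains}, arXiv:2608.10557.

\bibitem{Kac} M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), 1--23.

\bibitem{Lewy} H.~Lewy, \emph{On the boundary behavior of holomorphic mappings}, Accad. Naz. Lincei \textbf{35} (1977), 1--8.

\bibitem{Pinchuk1} S.~I.~Pinchuk, \emph{On the analytic continuation of holomorphic mappings}, Math. USSR Sb. \textbf{27} (1975), 375--392.

\bibitem{Pinchuk2} S.~I.~Pinchuk, \emph{On holomorphic mappings of real analytic hypersurfaces}, Math. USSR Sb. \textbf{34} (1978), 503--519.

\bibitem{Rosay} J.-P.~Rosay, \emph{Sur une caract\'erisation de la boule parmi les domaines de $\C^n$ par son groupe d'automorphismes}, Ann. Inst. Fourier \textbf{29} (1979), 91--97.

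\bibitem{Schueth} D.~Schueth, \emph{Isospectral metrics on five-dimensional spheres}, J. Differential Geom. \textbf{58} (2001), 87--111.

\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Wong} B.~Wong, \emph{Characterization of the unit ball in $\C^n$ by its automorphism group}, Invent. Math. \textbf{41} (1977), 253--257.

\end{thebibliography}

\end{document}
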